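\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\def\p{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\SL{{\rm SL}}
\def\Hp{H^1_{\rm par}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Subvarieties of quotients of $\SL(n,\C)$]
{On subvarieties of general type in compact quotients of $\SL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact quotients of $\SL(2,\C)$ have recently been shown to contain holomorphic curves of genus at least two, which answers a question of Huckleberry--Winkelmann and Ghys. We treat the corresponding question for subvarieties of higher dimension. For $k=2,3,4$ we construct cocompact lattices $\Gamma\subset\SL(2k,\C)$ such that $\SL(2k,\C)/\Gamma$ contains a compact $k$-dimensional subvariety with Zariski dense monodromy. These subvarieties are of general type, lie in no orbit of a proper subgroup, and are not dominated by products of curves. They are obtained from a Fuchsian system of rank two by an Euler transformation in several variables.
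\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold with trivial holomorphic tangent bundle is a quotient $G/\Gamma$ of a complex Lie group by a cocompact lattice (\cite{Wa}). For abelian $G$ these are the complex tori, and the projective ones have subvarieties of general type of every codimension. For semisimple $G$ subvarieties are scarce. The manifold is not K\"ahler and contains no hypersurface (\cite{HM}), and the only evident subvarieties are closed orbits of subgroups. Huckleberry and Winkelmann \cite{HW} developed a structure theory for subvarieties of $G/\Gamma$, modelled on the one for tori (see also \cite{Wi}). For semisimple $G$ it long remained unknown whether any subvariety of general type exists.

Let $G$ be simply connected, so that $\pi_1(G/\Gamma)=\Gamma$. By the {\em monodromy} of a compact irreducible analytic subvariety $Z\subset G/\Gamma$ we mean the image in $\Gamma$ of the fundamental group of a resolution of $Z$. The purpose of this paper is to construct, for simple $G$, subvarieties of general type and of dimension greater than one whose monodromy is Zariski dense in $G$.

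Let us recall what is known. The existence problem was raised for curves in $\SL(2,\C)/\Gamma$ in \cite{HW} and by Ghys \cite{Gh}. Ghys translated it into a Riemann--Hilbert problem for holomorphic connections on a trivial bundle (see \cite{CDHL}). The subsequent results are as follows.
\begin{itemize}
\item Biswas, Dumitrescu, L.~Heller and S.~Heller \cite{BDHH} found the first compact quotient of $\SL(2,\C)$ containing a curve of genus at least two.
\item Lin and Markovi\'c \cite{LM} proved that every compact quotient of $\SL(2,\C)$ contains such a curve.
\item For semisimple $G$, the holomorphic connections on trivial $G$-bundles over curves of genus $g$ form a space of dimension $(g-1)(\dim G+3)$. Biswas and Dumitrescu \cite{BD} proved that it is generically immersed in the character variety, which has dimension $(2g-2)\dim G$.
\end{itemize}
The two dimensions in the last item agree only when $\dim G=3$. Thus for larger groups the problem is overdetermined even for curves. On a base of higher dimension the connection must in addition satisfy integrability conditions.

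One can multiply curves lying in commuting copies of $\SL(2,\C)$, but in a simple group such a product stays in an orbit of a proper subgroup. The question of \cite{HW} and \cite{Gh} therefore takes the following form in higher dimension. {\em For simple $G$, can $G/\Gamma$ contain a proper compact irreducible subvariety of dimension at least two which lies in no orbit of a proper subgroup?} To our knowledge no example was known. We show that the answer is affirmative. Throughout the paper $\zeta=e^{-\pi i/3}$.

\begin{thm}[Theorem \ref{thm:main1}]
Let $k\in\{2,3,4\}$. For every number field $F$ with exactly one complex place and at least one real place, there is a cocompact arithmetic lattice $\Gamma\subset\SL(2k,\C)$, defined over $F$, such that $\SL(2k,\C)/\Gamma$ contains a compact irreducible subvariety $Z$ of dimension $k$ with Zariski dense monodromy. Such a subvariety also exists for the non-uniform lattice $\SL(2k,\Z[\zeta])$.
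\end{thm}

\begin{thm}[Theorem \ref{thm:main2}]
The subvarieties $Z$ so constructed have the following properties:
\begin{itemize}
\item $Z$ lies in no orbit of a proper connected complex Lie subgroup,
\item $Z$ is not dominated by a product of projective varieties of smaller dimension,
\item $Z$ is bimeromorphic to a projective variety of general type.
\end{itemize}
\end{thm}

In particular there is a compact quotient of $\SL(4,\C)$ in which curves with Zariski dense monodromy move in families of arbitrarily large dimension (Corollary \ref{cor:curves}), in spite of the dimension count above. The construction needs special lattices and stops at $k=4$ (see Remark \ref{rem:limits}).

The proof avoids the overdetermined problem by solving a determined one in rank two and transporting the solution. We start from a Fuchsian system with four singular points and two free parameters. One parameter is fixed by the period of a Riccati solution along a loop, and the other by matching two local solutions along a path crossing that loop. In this way the monodromy is placed in an arithmetic subgroup of ${\rm GL}(2,\C)$. We then twist the system by $\prod_{i=1}^k(\xi-x_i)^{\mu_i}$ and take cohomology, which gives a flat connection of rank $2k$ in the variables $x_1,\dots,x_k$. This operation preserves integrality. For the exponents in Table \ref{table:mu} the new connection turns out to be the sum of a connection with finite monodromy and a $1$-form which has no poles on a projective model of a finite cover.

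\begin{table}[h]
\begin{tabular}{c|c|c}
$k$ & $G$ & $(\mu_1,\dots,\mu_k)$ \\ \hline
$2$ & $\SL(4,\C)$ & $(1/6,\ 1/2)$ \\
$3$ & $\SL(6,\C)$ & $(1/6,\ 1/6,\ 1/3)$ \\
$4$ & $\SL(8,\C)$ & $(1/6,\ 1/6,\ 1/6,\ 1/6)$
\end{tabular}
\medskip
\caption{The exponents $\mu_i$. In each case $\sum_i\mu_i=2/3$.}
\label{table:mu}
\end{table}

Several ingredients come from earlier work. Rank two systems with four singular points which become holomorphic on a cyclic cover are the starting point of \cite{BDHH}, where real symmetric monodromies are realized by grafting. Our matching argument is an analytic counterpart of grafting, based on the collision of singular points as in Jimbo \cite{Ji}. The Euler transformation is a several-variable form of the middle convolution (\cite{Ka}, \cite{DR}), related to the Long--Moody construction \cite{Lo}. The finite monodromy groups are those of algebraic Lauricella functions (\cite{DM}, \cite{CW}).

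The paper is arranged as follows. Section \ref{sec:review} collects known facts. In Section \ref{sec:ranktwo} we solve the Riemann--Hilbert problem in rank two, and in Section \ref{sec:euler} we study the Euler transformation. The main theorems are stated precisely and proved in Section \ref{sec:main}.

\section{Review of holomorphic systems and parabolic cohomology}
\label{sec:review}

\subsection{Holomorphic systems and maps to $G/\Gamma$}
\label{sec:systems}

Let $G=\SL(n,\C)$, with Lie algebra $\mathfrak g$, and let $S$ be a connected projective manifold. A {\em holomorphic system} on $S$ is a form $N\in H^0(S,\Omega^1_S)\otimes\mathfrak g$ such that $d+N$ is flat. On the universal cover of $S$ the equation $d\Psi=-N\Psi$ has a solution with values in $G$, and deck transformations multiply $\Psi$ on the right by the monodromy matrices. If these lie in a lattice $\Gamma$, then
\begin{equation}\label{eq:map}
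f:S\to G/\Gamma,\qquad f(y)=\Psi(y)\Gamma
\end{equation}
is a holomorphic map. In the trivialization of the tangent bundle by right-invariant vector fields, its differential is $-N$.

The next lemma is a special case of a result of \cite{BHS}. We include the short proof.

\begin{lem}\label{lem:galois}
If the values of $N$ generate the Lie algebra $\mathfrak g$, then the monodromy is Zariski dense in $G$.
\end{lem}
\begin{proof}
Multiplying $\Psi$ on the left by a constant conjugates $N$ and does not change the monodromy, so we may assume $\Psi(y_0)=I$. By Chevalley's theorem the Zariski closure $H$ of the monodromy is the stabilizer of a line $l$ in some representation of $G$. Then $y\mapsto\Psi(y)l$ is a holomorphic map from $S$ to a projective space. The pull-back of $\cO(-1)$ is flat, so it has degree zero on every curve, and the map is constant. Hence $\Psi$ takes values in $H$, and $N$ in the Lie algebra of $H$.
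\end{proof}

\subsection{Parabolic cohomology}
\label{sec:parabolic}

Let $\cL$ be a local system of rank $r$ on $U=\PP^1\setminus\Sigma$, with $\Sigma$ finite, and let $g_p$ be its local monodromy at $p\in\Sigma$. We assume that some $g_p$ is a scalar different from $1$. The {\em parabolic cohomology} $\Hp(\cL)$ is the image of $H^1_c(U,\cL)$ in $H^1(U,\cL)$. It consists of the classes which vanish on small punctured discs around the points of $\Sigma$. We use the following standard facts (see \cite{DM}, \cite{Ka}).
\begin{itemize}
\item We have $\Hp(\cL)=H^1(\PP^1,j_*\cL)$, where $j:U\to\PP^1$ is the inclusion. The other cohomology groups of $j_*\cL$ vanish, and
\begin{equation}\label{eq:dim}
\dim\Hp(\cL)=\sum_{p\in\Sigma}{\rm rank}(g_p-1)-2r .
\end{equation}
\item By Poincar\'e duality, a non-degenerate flat hermitian form on $\cL$ induces a non-degenerate skew-hermitian form on $\Hp(\cL)$. When the punctures move, the spaces $\Hp$ form a local system and this form is flat.
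\item Suppose that the punctures are fixed, and that a unitary local system varies continuously with fixed local conjugacy classes. Then the spaces $\Hp$ form a continuous vector bundle, on which the form is continuous. Hence the signature is locally constant.
\end{itemize}

\subsection{Lauricella local systems with finite monodromy}

Let $p_0,\dots,p_{k+1}\in\C$ be distinct, and let $\lambda_0,\dots,\lambda_{k+1}$ be positive multiples of $1/6$ with sum $1$. Set $\Phi=\prod_j(\xi-p_j)^{\lambda_j}$. Let $\cL_\Phi$ be the local system of horizontal sections of $d+d\log\Phi$, and set
\[
W_\Phi=\Bigl\{\,b(\xi)\Big/\prod_j(\xi-p_j)\ \Big|\ b\in\C[\xi],\ \deg b\le k-1\Bigr\}.
\]

\begin{prop}[{cf.~\cite[Section 2]{DM}, \cite{CW}}]\label{prop:finite}
The map $\varphi\mapsto[\varphi\,d\xi]$ identifies $W_\Phi$ with $\Hp(\cL_\Phi)$. Up to a constant factor independent of the $p_j$, the Poincar\'e form is the positive definite form
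\begin{equation}\label{eq:norm}
\|\varphi\|^2=\int_{\C}|\varphi\,\Phi|^2\,dA ,
\end{equation}
where $dA$ is the area element. The monodromy group of $\Hp(\cL_\Phi)$, as the $p_j$ move, is finite.
\end{prop}
\begin{proof}
Multiplication by $\Phi$ identifies $\Hp(\cL_\Phi)$ with an eigenspace in the first cohomology of the compact cyclic cover of $\PP^1$ on which $\Phi$ is single-valued. For $\varphi\in W_\Phi$ the function $\varphi\Phi$ has exponent $>-1$ at each $p_j$ and is $O(\xi^{-2})$ at infinity. So $\varphi\Phi\,d\xi$ is holomorphic on the cover. These forms span a space of dimension $k$, which is the whole eigenspace by \eqref{eq:dim}. This proves the first two claims. The monodromy preserves a $\Z[\zeta]$-lattice of rank $k$ and a definite form, so it is finite.
\end{proof}

\begin{prop}[{\cite[Sections 2, 9 and 12]{DM}}]\label{prop:PL}
Join $p_0$ to $p_1,\dots,p_k$ by simple arcs which meet only at $p_0$ and avoid $p_{k+1}$. Let $T_i$ be the monodromy of $\Hp(\cL_\Phi)$ when $p_i$ travels along its arc, turns once around $p_0$, and returns. Then $T_i$ is a unitary reflection with non-trivial eigenvalue $e^{\pm2\pi i(\lambda_0+\lambda_i)}$, whose root is the twisted cycle carried by the arc. These $k$ roots form a basis, and no two of them are orthogonal.
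\end{prop}

A subspace invariant under $T_i$ either contains its root or is orthogonal to it. Hence $T_1,\dots,T_k$ generate an irreducible group.

\section{A Fuchsian system of rank two with prescribed monodromy}
\label{sec:ranktwo}

\subsection{The system and the statement}

Set $\kappa=1/6$, so that $\zeta=e^{-2\pi i\kappa}$. For $\tau\in\C$ define
\[
R_1=\begin{pmatrix}\kappa&\tau\\0&0\end{pmatrix},\quad
R_2=\begin{pmatrix}\kappa&-\tau\\0&0\end{pmatrix},\quad
R_3=\begin{pmatrix}0&0\\\tau&\kappa\end{pmatrix},\quad
R_4=\begin{pmatrix}0&0\\-\tau&\kappa\end{pmatrix}.
\]
For $0<|q|<1$ put $(t_1,t_2,t_3,t_4)=(q,1,-q,-1)$ and $T=\{t_1,\dots,t_4\}$. We consider
\begin{equation}\label{eq:system}
\frac{dY}{d\xi}+R(\xi)Y=0,\qquad R(\xi)=\sum_{a=1}^4\frac{R_a}{\xi-t_a}.
\end{equation}
The local monodromy at each $t_a$ is conjugate to $D={\rm diag}(\zeta,1)$. Since $\sum_aR_a=2\kappa I$, the monodromy along a large circle is the scalar $\zeta^2$.

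\begin{prop}\label{prop:RH}
Let $\gamma=(\gamma_{ij})\in\SL(2,\C)$, and assume that $m=\gamma_{11}\gamma_{22}$ is not real. Then there exist $q$ and $\tau\ne0$ such that, in a suitable basis, the monodromy of \eqref{eq:system} along suitable simple loops around $t_1,\dots,t_4$ is
\begin{equation}\label{eq:target}
g_1=D,\quad g_2=\zeta D^{-1},\quad g_3=\gamma D\gamma^{-1},\quad g_4=\zeta\gamma D^{-1}\gamma^{-1}.
\end{equation}
The loops freely generate $\pi_1(\C\setminus T)$. A large circle is the product of the first two, in some order, with the last two, in some order.
\end{prop}

The rest of this section contains the proof. Fix $\sigma$ with
\begin{equation}\label{eq:sigma}
2-2\cos2\pi\sigma=m,\qquad {\rm Im}\,\sigma>0 .
\end{equation}
The pair $(q,\tau)$ will vary in a small neighborhood of $(0,\sigma)$.

\subsection{Solutions on the annulus}

Put $z=\xi$ and $w=q/\xi$, so that $\xi\,d/d\xi$ becomes $\vartheta=z\p_z-w\p_w$. The system reads $\vartheta Y=-MY$, where
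\[
M(z,w)=\frac{R_1}{1-w}+\frac{R_3}{1+w}+\frac{zR_2}{z-1}+\frac{zR_4}{z+1},
\qquad M(0,0)=\begin{pmatrix}\kappa&\tau\\\tau&\kappa\end{pmatrix}.
\]

\begin{lem}\label{lem:floquet}
There exist $r\in(0,1/2)$, a holomorphic function $s(q,\tau)$ with $s(0,\tau)=\tau$, and pointwise independent vectors $Y^\pm(z,w,\tau)$, holomorphic for $|z|,|w|<2r$ and $\tau$ near $\sigma$, such that
\begin{equation}\label{eq:floquet}
(\vartheta+\epsilon^\pm+M)Y^\pm=0,\qquad \epsilon^\pm=-\kappa\mp s(zw,\tau).
\end{equation}
\end{lem}
\begin{proof}
The ratio $u$ of the second component of a solution to the first satisfies the Riccati equation
\[
\vartheta u=-M_{21}+(M_{11}-M_{22})u+M_{12}u^2 .
\]
We work in the Banach algebra of series $\sum c_{jl}z^jw^l$ with norm $\sum|c_{jl}|(2r)^{j+l}$. The substitution $u=\pm1+v$ gives
\[
(\vartheta\mp2\tau)v=\tau v^2+E_0+E_1v+E_2v^2,
\]
where the $E_j$ vanish at $z=w=0$ and so have norm $O(r)$. Since $\vartheta$ multiplies $z^jw^l$ by the integer $j-l$, the inverse of $\vartheta\mp2\tau$ has norm at most $1/(2\,{\rm Im}\,\tau)$. For small $r$ the contraction principle gives solutions $u^\pm=\pm1+O(r)$, holomorphic in $\tau$, with $u^\pm(0,0)=\pm1$.

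Separating the monomials with $j=l$, write
\[
-(M_{11}+M_{12}u^\pm)=\epsilon^\pm(zw,\tau)+\vartheta h^\pm .
\]
Then $Y^\pm=e^{h^\pm}\,{}^t(1,u^\pm)$ satisfy the differential equation in \eqref{eq:floquet}, and $\epsilon^\pm(0,\tau)=-\kappa\mp\tau$. For small $q\ne0$ the vectors $\xi^{\epsilon^\pm}Y^\pm(\xi,q/\xi)$ form a basis of solutions on the annulus $|q|/r\le|\xi|\le r$. The constant term of the Laurent expansion of $\tr M$ in $\xi$ is $2\kappa$. The Wronskian therefore shows that $\epsilon^++\epsilon^-+2\kappa$ is an integer, and it is zero by continuity.
\end{proof}

By the implicit function theorem there is a holomorphic function $\tau(q)$ with $\tau(0)=\sigma$ and
\begin{equation}\label{eq:period}
s(q,\tau(q))=\sigma .
\end{equation}
From now on $\tau=\tau(q)$. Then $\epsilon^\pm=-\kappa\mp\sigma$, and the monodromy along the annulus has the eigenvalues $\zeta e^{\mp2\pi i\sigma}$. They are not of modulus one.

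\subsection{Matching of two local solutions}

In the variable $w$ the system is $w\,dY/dw=M(q/w,w)Y$. Near the segment $r\le w\le1$ it depends holomorphically on $q$, including at $q=0$. Let $Y_{\rm in}$ be the solution which is holomorphic at $w=1$, that is at $t_1$, with the value ${}^t(\tau,-\kappa)$ there. Similarly, near the segment $r\le z\le1$, let $Y_{\rm out}$ be the solution of the form $(1-z)^{-\kappa}\bigl({}^t(1,0)+O(1-z)\bigr)$. Both are holomorphic in $q$. Near $w=r$ and near $z=r$, respectively, write
\[
Y_{\rm in}=\sum_\pm A^\pm(q)\,w^{-\epsilon^\pm}Y^\pm,\qquad
Y_{\rm out}=\sum_\pm B^\pm(q)\,z^{\epsilon^\pm}Y^\pm ,
\]
with principal branches. The coefficients are holomorphic at $q=0$.

\begin{lem}\label{lem:nonzero}
The four numbers $A^\pm(0)$ and $B^\pm(0)$ are non-zero.
\end{lem}
\begin{proof}
For $q=0$ the equation in $w$ is singular only at $0$, $1$ and $-1$. If $A^+(0)A^-(0)=0$, then $Y_{\rm in}$ is an eigenvector of the monodromy around $0$ and around $1$, hence also around $-1$. The eigenvalues at $\pm1$ are roots of unity, so the eigenvalue at $0$ is a root of unity too. This contradicts ${\rm Im}\,\sigma\ne0$. The equation in $z$ is treated in the same way. Its additional singular point $z=\infty$ has scalar monodromy of finite order.
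\end{proof}

Let $q=e^\ell$ with ${\rm Re}\,\ell$ large and negative. We define an arc $c$ from $t_2$ to $t_1$. First $z$ runs from $1$ to $r$, then $\log z$ moves along the straight segment from $\log r$ to $\ell-\log r$, and finally $w$ runs from $r$ to $1$. Along $c$ the modulus $|\xi|$ is strictly decreasing, and $\log z+\log w=\ell$. Hence the continuations of $Y_{\rm in}$ and $Y_{\rm out}$ along $c$ are proportional if and only if
\begin{equation}\label{eq:matching}
e^{2\sigma\ell}=\frac{A^-(q)B^+(q)}{A^+(q)B^-(q)} .
\end{equation}
By Lemma \ref{lem:nonzero} the right-hand side is $e^{L(q)}$ with $L$ holomorphic near $0$. For a positive integer $n$ set $\ell_n=(L(0)-2\pi in)/(2\sigma)$. Since ${\rm Im}\,\sigma>0$, we have ${\rm Re}\,\ell_n\to-\infty$ as $n\to\infty$. For large $n$ the map
\[
\ell\longmapsto\frac{L(e^\ell)-2\pi in}{2\sigma}
\]
therefore sends the closed disc $|\ell-\ell_n|\le1$ into itself. It has a fixed point, which solves \eqref{eq:matching}. We fix such an $\ell$.

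\subsection{Determination of the monodromy}

The arc $-c$ joins $t_4$ to $t_3$ and is disjoint from $c$. Connect $c$ to $-c$ by one half of the circle $|\xi|=|q|^{1/2}$. This gives an embedded tree with leaves $t_1,\dots,t_4$, and we take the four loops along this tree. They have the properties required in Proposition \ref{prop:RH}. Moreover the circle $|\xi|=|q|^{1/2}$ is the product, in some order, of the loops around $t_1$ and $t_3$.

Write $g_a=I+(\zeta-1)P_a$, where $P_a$ is an idempotent of rank one. Since $(\zeta-1)^2=-\zeta$, we have
\begin{equation}\label{eq:trace}
\tr(g_ag_b)=\zeta\bigl(2-\tr(P_aP_b)\bigr).
\end{equation}
The matching says that $\ker P_1={\rm im}\,P_2$. Thus $g_1$ and $g_2$ have a common eigenline, and their product has the double eigenvalue $\zeta$. Let $J$ and $J'$ be the products of $g_1,g_2$ and of $g_3,g_4$, ordered so that $JJ'=\zeta^2$. Then $\tr J'=2\zeta$, so $\tr(P_3P_4)=0$ by \eqref{eq:trace}. Hence the image of one of $P_3,P_4$ is the kernel of the other, and $g_3$ and $g_4$ also have a common eigenline.

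If $J$ were not scalar, then $J$ and $J'$ would have one and the same unique eigenline, and this line would be invariant under all the $g_a$. Every monodromy matrix would then have roots of unity as eigenvalues, which is false along the annulus. So $J=J'=\zeta$, that is, $g_2=\zeta g_1^{-1}$ and $g_4=\zeta g_3^{-1}$.

By \eqref{eq:period} we have $\tr(g_1g_3)=2\zeta\cos2\pi\sigma$, so $\tr(P_1P_3)=m$ by \eqref{eq:sigma} and \eqref{eq:trace}. Choose a basis in which $P_1={\rm diag}(1,0)$. Then $P_3$ has the diagonal entries $m$ and $1-m$, and its off-diagonal entries have the product $m(1-m)\ne0$. The same is true of $\gamma P_1\gamma^{-1}$, so the two matrices are conjugate by a diagonal matrix. This gives \eqref{eq:target} and proves Proposition \ref{prop:RH}.

\section{The Euler transformation in several variables}
\label{sec:euler}

In this section $q$ is fixed and $\tau\in\C$ is arbitrary. Let $k$ and $\mu_1,\dots,\mu_k$ be as in Table \ref{table:mu}, so that
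\begin{equation}\label{eq:sum}
2\kappa+\mu_1+\dots+\mu_k=1 .
\end{equation}

\subsection{The Gauss--Manin connection}

Let $X$ be the space of $k$-tuples $x=(x_1,\dots,x_k)$ of distinct points of $\C\setminus T$. On the space of pairs $(\xi,x)$ with $\xi\in\C\setminus(T\cup\{x_1,\dots,x_k\})$ consider the flat connection
\begin{equation}\label{eq:total}
d+R(\xi)\,d\xi+\sum_{i=1}^k\mu_i\,d\log(\xi-x_i).
\end{equation}
Let $\cL$ be its local system of horizontal sections, and let $\cL_x$ be the restriction of $\cL$ to the fiber over $x$. The $\xi$-component of \eqref{eq:total} is the operator
\[
\mathcal D=\p_\xi+R(\xi)+\sum_i\frac{\mu_i}{\xi-x_i}=\p_\xi+\frac{I}{\xi}+O(\xi^{-2})\qquad(\xi\to\infty),
\]
where we used \eqref{eq:sum}. The local monodromy at infinity is trivial. By \eqref{eq:dim} the spaces $\Hp(\cL_x)$ form a local system $V$ of rank $2k$ on $X$.

Let $e_1,e_2$ be the standard basis of $\C^2$. Put
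\[
Q_1=(\xi-t_1)(\xi-t_2),\quad Q_2=(\xi-t_3)(\xi-t_4),\quad
\Phi_\nu=Q_\nu^{\kappa}\prod_i(\xi-x_i)^{\mu_i},
\]
and define $W_\nu=W_{\Phi_\nu}e_\nu$ and $W=W_1\oplus W_2$. Thus $W$ consists of the rational vector functions of $\xi$ which are $O(\xi^{-3})$ at infinity, have at most simple poles, located at the $x_i$ and the $t_a$, and whose residue at $t_a$ lies in the image of $R_a$. The vector bundle $W$ over $X$ {\em does not depend on $\tau$}.

\begin{lem}\label{lem:basis}
For every $\tau$ and $x$, the map $\varphi\mapsto[\varphi\,d\xi]$ is an isomorphism from $W_x$ onto $\Hp(\cL_x)$.
\end{lem}
\begin{proof}
By the comparison theorem \cite{De70}, the first cohomology of $\cL_x$ is the cokernel of $\mathcal D$ on rational vector functions with poles only at the punctures.

Let $\varphi\in W_x$. At a finite puncture $p$ the residue of $\varphi$ lies in the image of the residue $R_p$ of $\mathcal D$, and $R_p+j$ is invertible for every integer $j\ne0$. So $\mathcal D\psi=\varphi$ has a power series solution at $p$, which converges because the singularity is regular. At infinity put $\psi=\chi/\xi$. The equation becomes $\chi'+O(\xi^{-2})\chi=O(\xi^{-2})$, which is non-singular there. Hence $[\varphi\,d\xi]$ is parabolic.

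Suppose that $\varphi=\mathcal D\psi$ with $\psi$ rational. A pole of $\psi$ at a finite puncture would produce a pole of $\varphi$ of order at least two. So $\psi$ is a polynomial. If its leading term were $\psi_j\xi^j\neq0$, then $\varphi$ would have the leading term $(j+1)\psi_j\xi^{j-1}$ at infinity, which is impossible. Thus $\psi=0$, and the map is injective. Both spaces have dimension $2k$.
\end{proof}

Let $\nabla$ be the Gauss--Manin connection on $W$. Its horizontal sections form the local system $V$. Let $\nabla^0$ be the same connection for $\tau=0$. The off-diagonal part of $R(\xi)$ is
\[
R^{\rm off}(\xi)=\tau\begin{pmatrix}0&(t_1-t_2)/Q_1\\(t_3-t_4)/Q_2&0\end{pmatrix}.
\]

\begin{prop}\label{prop:GM}
We have $\nabla=\nabla^0+N$, where
\begin{equation}\label{eq:N}
N=\sum_{i=1}^kN_i\,dx_i,\qquad N_i\varphi=\frac{R^{\rm off}(\xi)\,\Res_{x_i}\varphi}{\xi-x_i}.
\end{equation}
The connection $\nabla^0$ preserves $W_1$ and $W_2$, is unitary for the norms \eqref{eq:norm}, and has finite monodromy. The form $N$ is $\nabla^0$-closed and interchanges $W_1$ and $W_2$. If $\tau\ne0$, then $N_1,\dots,N_k$ are linearly independent at every point.
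\end{prop}
\begin{proof}
The operator $\nabla_{\p/\p x_i}$ is induced by the $x_i$-component $\p_{x_i}-\mu_i/(\xi-x_i)$ of \eqref{eq:total}. Adding an exact term, we may write
\begin{equation}\label{eq:GM}
\nabla_{\p/\p x_i}\varphi=\frac{\p\varphi}{\p x_i}-\frac{\mu_i\varphi}{\xi-x_i}
+\mathcal D\Bigl(\frac{\Res_{x_i}\varphi}{\xi-x_i}\Bigr).
\end{equation}
In the right-hand side the double poles at $x_i$ cancel, the terms of order $\xi^{-2}$ at infinity cancel, and the residue at $t_a$ lies in the image of $R_a$. So the right-hand side belongs to $W$. It depends on $\tau$ only through the term $R^{\rm off}$ of $\mathcal D$, which gives \eqref{eq:N}.

For $\tau=0$ we have $\cL_x=\cL_{\Phi_1}\oplus\cL_{\Phi_2}$, and Proposition \ref{prop:finite} applies to each summand. The curvature of $\nabla^0+N$ vanishes for all $\tau$, and its part linear in $\tau$ is the $\nabla^0$-differential of $N$. Finally, $N_i$ annihilates $e_1/(Q_1\cdot(\xi-x_j))$ for $j\ne i$, and does not annihilate it for $j=i$ when $\tau\ne0$.
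\end{proof}

Let $S^\circ\to X$ be the finite Galois cover defined by the kernel of the monodromy of $\nabla^0$. Choose a projective manifold $S\supset S^\circ$ such that $S\setminus S^\circ$ is a simple normal crossing divisor and the covering map extends to a morphism $\pi:S\to(\PP^1)^k$. Using horizontal orthonormal frames of $W_1$ and $W_2$, we regard $N$ as a traceless matrix of closed holomorphic $1$-forms on $S^\circ$. Our next aim is to extend $N$ to $S$.

\subsection{Estimates along coordinate curves}

A {\em coordinate curve} is a connected component of the subset of $S^\circ$ on which all the coordinates $x_j$ except one have given values.

\begin{lem}\label{lem:curves}
The restriction of $N$ to a coordinate curve extends holomorphically to the smooth compactification of the curve.
\end{lem}
\begin{proof}
Let $x_i$ be the moving coordinate. By symmetry it suffices to treat the block $W_1\to W_2$ of $N_i$. Up to a constant its norm is $\alpha\beta$, where $\alpha$ is the norm of the functional $\Res_{x_i}$ on $W_{\Phi_1}$ and
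\[
\beta^2=\int_\C|\xi-x_i|^{2\mu_i-2}\,\varrho(\xi)\,dA,\qquad
\varrho=|Q_2|^{2\kappa-2}\prod_{j\ne i}|\xi-x_j|^{2\mu_j}.
\]
Let $d$ be the distance from $x_i$ to the set consisting of $t_1$, $t_2$ and the other $x_j$. On the disc $|\xi-x_i|<d$ we have $\varphi\Phi_1=(\xi-x_i)^{\mu_i-1}h(\xi)$ with $h$ holomorphic. The mean value inequality gives $\|\varphi\|^2\ge(\pi/\mu_i)\,d^{2\mu_i}|h(x_i)|^2$. Hence
\begin{equation}\label{eq:alpha}
\alpha\le C\,d^{-\mu_i}\,|Q_1(x_i)|^{-\kappa}\prod_{j\ne i}|x_i-x_j|^{-\mu_j}.
\end{equation}
Let $x_i$ tend to a puncture $p$. Put $u=x_i-p$, or $u=1/x_i$ if $p=\infty$. We claim the following bounds:
\[
\begin{array}{c|c|c}
p&\alpha&\beta\\ \hline
x_j&O(|u|^{-\mu_i-\mu_j})&O(1)\\
t_1,\ t_2&O(|u|^{-\mu_i-\kappa})&O(1)\\
t_3,\ t_4&O(1)&O(|u|^{\mu_i+\kappa-1})\\
\infty&O(|u|)&O(|u|^{1-\mu_i})
\end{array}
\]
The bounds for $\alpha$ follow from \eqref{eq:alpha} and \eqref{eq:sum}. In the first two rows $\beta$ is bounded because $\varrho$ is bounded near $p$. In the third row we use
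\[
\int_\C|\xi-u|^{2\mu_i-2}|\xi|^{2\kappa-2}\,dA=C|u|^{2\mu_i+2\kappa-2},
\]
where $C$ is finite since $\mu_i+\kappa<1$. For the last row note that $\varrho$ is integrable and is $O(|\xi|^{-2-2\mu_i})$ at infinity. So the region $|\xi-x_i|\ge|x_i|/2$ contributes $O(|x_i|^{2\mu_i-2})$ to $\beta^2$, and its complement contributes $O(|x_i|^{-2})$.

By \eqref{eq:sum} we have $\mu_i+\mu_j<1$, and at infinity $|dx_i|=|u|^{-2}|du|$. Thus in every case $\|N_i\,dx_i\|=O(|u|^{\varepsilon-1})|du|$ for some $\varepsilon>0$. A bound of this type persists under a substitution $u=v^e$, and it makes the singularity of a single-valued holomorphic $1$-form removable.
\end{proof}

\subsection{Extension to the projective model}

\begin{prop}\label{prop:extension}
The form $N$ extends to a holomorphic system on $S$.
\end{prop}
\begin{proof}
Let $\omega$ be an entry of $N$, and let $\Delta=S\setminus S^\circ$. By Deligne's theorem \cite{De71},
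\[
H^1(S^\circ,\C)=H^0(S,\Omega^1_S(\log\Delta))\oplus\overline{H^0(S,\Omega^1_S)} .
\]
Write $[\omega]=[\omega']+[\overline{\omega''}]$ accordingly. Let $C$ be a coordinate curve, with smooth compactification $\bar C$. By Lemma \ref{lem:curves} the periods of $\omega$ around the punctures of $C$ vanish. So do those of $\omega'$. Since $\omega'|_C$ has at most simple poles, it is holomorphic on $\bar C$. The map $H^1(\bar C,\C)\to H^1(C,\C)$ is injective, so the holomorphic form $\omega-\omega'$ on $\bar C$ is cohomologous to an antiholomorphic form. Hence it is zero. The coordinate curves span the tangent space at every point of $S^\circ$, and therefore $\omega=\omega'$.

It remains to show that the residue of $\omega$ along each component $\Delta_j$ of $\Delta$ vanishes. Suppose that $\pi(\Delta_j)$ is a divisor. Then $\Delta_j$ dominates $(\PP^1)^{k-1}$ under the projection which forgets a suitable coordinate. The closure of some coordinate curve therefore meets $\Delta_j$ transversally at a general point, and the residue vanishes by Lemma \ref{lem:curves}.

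The other components are exceptional for the birational part of the Stein factorization of $\pi$. By the negativity lemma \cite[Lemma 3.39]{KM} their classes are linearly independent in $H^2(S,\C)$. On the other hand, the residue theorem gives $\sum_j(\Res_{\Delta_j}\omega)[\Delta_j]=0$. So these residues vanish as well.
\end{proof}

\section{Subvarieties of $\SL(2k,\C)/\Gamma$}
\label{sec:main}

\subsection{Assumptions and statements}

Let $k\in\{2,3,4\}$ and $G=\SL(2k,\C)$.

\begin{ass}\label{ass:field}
The number field $F$ has exactly one complex place and at least one real place. We set $E=F(\zeta)$, and fix an embedding $E\subset\C$ over the complex place.
\end{ass}

An example is $F=\mathbb Q[a]/(a^3-2)$. The extension $E/F$ is quadratic because $F$ has a real place. Hermitian forms over $E$ will refer to its non-trivial automorphism. Let $h$ be a non-degenerate hermitian form on $E^n$ which is definite at all real places of $F$, and let $\Lambda\subset E^n$ be an $\cO_E$-lattice. The complex place splits in $E$, so the group ${\rm SU}(h)$ becomes $\SL(n,\C)$ there, and it is compact at the other archimedean places. By the theorem of Borel and Harish-Chandra \cite{BH}, the stabilizer ${\rm SU}(h,\Lambda)$ of $\Lambda$ is a lattice in $\SL(n,\C)$. It is cocompact since $h$ is anisotropic.

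\begin{thm}\label{thm:main1}
Under Assumption \ref{ass:field} there exist
\begin{itemize}
\item a hermitian form $h$ on $E^{2k}$, definite at all real places, and an $\cO_E$-lattice $\Lambda$,
\item a projective manifold $S$ of dimension $k$,
\item a holomorphic map $f:S\to G/\Gamma$, where $\Gamma={\rm SU}(h,\Lambda)$,
\end{itemize}
which satisfy the following conditions.
\begin{enumerate}[\upshape (i)]
\item The map $f$ is an immersion on a dense open set, so that $Z=f(S)$ is a compact irreducible subvariety of dimension $k$.
\item The group $f_*\pi_1(S)$, and hence the monodromy of $Z$, is Zariski dense in $G$.
\end{enumerate}
Such $S$ and $f$ also exist for $\Gamma=\SL(2k,\Z[\zeta])$, and for every lattice commensurable with one of these lattices.
\end{thm}

\begin{thm}\label{thm:main2}
The subvariety $Z$ of Theorem \ref{thm:main1} has the following properties.
\begin{enumerate}[\upshape (i)]
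\item It is not contained in an orbit of a proper connected complex Lie subgroup of $G$.
\item Every dominant meromorphic map $Y_1\times Y_2\dashrightarrow Z$ from a product of projective manifolds factors through one of the two projections.
\item It is bimeromorphic to a projective manifold of general type.
\end{enumerate}
\end{thm}

\subsection{Construction of the lattice and of the map}

Let $h_0$ be the standard hermitian form on $E^2$. The group ${\rm SU}(h_0,\cO_E^2)$ is a lattice in $\SL(2,\C)$. By Borel's density theorem \cite{Bo} it is Zariski dense in $\SL(2,\C)$ regarded as a real algebraic group. So it contains an element $\gamma$ with ${\rm Im}(\gamma_{11}\gamma_{22})\ne0$. Take $q$ and $\tau$ from Proposition \ref{prop:RH}, and let $\cL$, $V$, $S$ and $N$ be as in Section \ref{sec:euler}.

The matrices \eqref{eq:target} preserve $h_0$ and $\cO_E^2$. The rank one factor in \eqref{eq:total} has monodromy in the sixth roots of unity. Hence $\cL$ is the complexification of a local system $\cL_E$ over $E$, which carries a flat $\cO_E$-lattice and a flat hermitian form. It follows that $V$ is the complexification of the local system $V_E$ with fibers $\Hp(\cL_{E,x})$. Its monodromy preserves the image $\Lambda$ of the compactly supported cohomology with coefficients in the lattice. It also preserves the non-degenerate hermitian form $h$ obtained by multiplying the Poincar\'e form by $\sqrt{-3}$.

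\begin{lem}\label{lem:definite}
The form $h$ is definite at every real place of $F$.
\end{lem}
\begin{proof}
Extend the real place to an embedding $\iota:E\to\C$ with $\iota(\zeta)=\zeta$. The conjugate of $\cL_{E,x}$ by $\iota$ is unitary. It is given by \eqref{eq:target} with $\iota(\gamma)\in{\rm SU}(2)$ in place of $\gamma$, and by the scalars $e^{-2\pi i\mu_i}$ at the points $x_i$. Join $\iota(\gamma)$ to the identity by a path in ${\rm SU}(2)$. Along the path the local conjugacy classes are constant, including the trivial one at infinity. So the signature is constant, by Section \ref{sec:parabolic}.

At the end of the path the local system is an orthogonal sum of two local systems of rank one. One has the monodromy $\zeta$ at $t_1,t_3$ and trivial monodromy at $t_2,t_4$, and for the other the two pairs are exchanged. By \eqref{eq:sum} both are of the type considered in Proposition \ref{prop:finite}. Their forms are therefore definite and of the same sign.
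\end{proof}

Thus $\Gamma={\rm SU}(h,\Lambda)$ is a cocompact lattice in $G$. By Proposition \ref{prop:extension}, $N$ is a holomorphic system on $S$. Let $\Psi$ be the matrix whose columns are an $E$-basis of $V_E$, written in the $\nabla^0$-horizontal frame. Then $d\Psi=-N\Psi$. Since $\tr N=0$, the determinant of $\Psi$ is constant, and we multiply $\Psi$ by a scalar to make it $1$. The monodromy matrices along loops in $S^\circ$ preserve $h$ and $\Lambda$ and have determinant $1$, and these loops generate $\pi_1(S)$. So \eqref{eq:map} defines a holomorphic map $f:S\to G/\Gamma$. Its differential $-N$ is injective on $S^\circ$ by Proposition \ref{prop:GM}. Together with Remmert's proper mapping theorem, this proves (i) of Theorem \ref{thm:main1}.

For $\Gamma=\SL(2k,\Z[\zeta])$ take $\gamma\in\SL(2,\Z[\zeta])$ with $\gamma_{11}\gamma_{22}$ not real. Then $V$ contains a flat $\Z[\zeta]$-lattice of rank $2k$. It is free because $\Z[\zeta]$ is a principal ideal domain, and the same construction applies. For a commensurable lattice we replace $S$ by a finite unramified cover.

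\subsection{Zariski density of the monodromy}

Let $V_1$ and $V_2$ be the spaces of $\nabla^0$-horizontal sections of $W_1$ and $W_2$ on $S^\circ$. The Galois group $K$ of $S^\circ\to X$ acts on them by the monodromy of $\nabla^0$. Let
\[
\mathfrak n\subset\Hom(V_1,V_2)\oplus\Hom(V_2,V_1)
\]
be the linear span of the values of $N$. It is $K$-invariant, because $N$ is pulled back from $X$. Both of its projections are non-zero, because $\tau\ne0$.

Apply Proposition \ref{prop:PL} to $\Phi_1$, with $p_0=t_1$, $p_i=x_i$ and $p_{k+1}=t_2$, and with arcs which avoid $t_3$ and $t_4$. The resulting $k$ loops in $X$ generate a subgroup $K_1\subset K$ which acts irreducibly on $V_1$. It acts trivially on $V_2$, since $\Phi_2$ does not involve $t_1$, and the loops become contractible when the $x_i$ are allowed to pass through $t_1$. In the same way there is a subgroup $K_2$ which acts irreducibly on $V_2$ and trivially on $V_1$.

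Hence $\Hom(V_1,V_2)$ and $\Hom(V_2,V_1)$ are irreducible under $K_1\times K_2$. They are not isomorphic. Indeed $\kappa+\mu_1=1/3$, so the non-trivial eigenvalue of $T_1$ is a primitive cube root of unity on one of them and its inverse on the other. Therefore $\mathfrak n$ is the whole direct sum. The two off-diagonal blocks generate $\mathfrak{sl}(V_1\oplus V_2)$, and Lemma \ref{lem:galois} gives (ii). This completes the proof of Theorem \ref{thm:main1}.

\subsection{Geometry of the subvarieties}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(i) If $Z$ lies in an orbit of a connected subgroup $H$, then $f$ is tangent to the orbits of $H$, so $N$ takes values in the Lie algebra of $H$. We have just seen that these values generate $\mathfrak g$. Hence $H=G$.

(ii) As the image of a projective manifold, $Z$ is a Moishezon space. So it has a projective resolution $\tilde Z$. Choose a smooth birational model $Y\to Y_1\times Y_2$ such that the map to $\tilde Z$ is a morphism. The image of $\pi_1(Y)=\pi_1(Y_1)\times\pi_1(Y_2)$ has finite index in $\pi_1(\tilde Z)$, so its image in $G$ is Zariski dense. The Zariski closures of the images of the two factors are then commuting normal subgroups of $G$. One of them, say the first, is finite. A finite cover of a general fiber of $Y\to Y_2$ therefore lifts to the affine variety $G$, so this fiber is mapped to a point. Thus the map factors through $Y_2$.

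(iii) The holomorphic $1$-forms on $G/\Gamma$ generate the cotangent space of $\tilde Z$ at a general point. So the Albanese map of $\tilde Z$ is generically finite onto its image. By Kawamata's theorem \cite[Theorem 13]{Kaw}, a finite cover of $\tilde Z$ is then birational to $A\times Y'$, where $A$ is an abelian variety and $\dim Y'$ is the Kodaira dimension of $\tilde Z$. By (ii), one of the two factors is a point. The factor $Y'$ is not a point, because the monodromy is not virtually abelian. Hence $A$ is a point, and $\tilde Z$ is of general type.
\end{proof}

\begin{cor}\label{cor:curves}
There is a compact quotient of $\SL(4,\C)$ which contains, for every $d$, a holomorphic family of dimension at least $d$ of pairwise distinct irreducible compact curves with Zariski dense monodromy.
\end{cor}
\begin{proof}
Take $k=2$, and consider the general members of a high multiple of a very ample linear system on $\tilde Z$. They are mapped birationally onto distinct curves in $Z$. By the Lefschetz theorem their fundamental groups surject onto $\pi_1(\tilde Z)$.
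\end{proof}

For $d>\dim G$ such a family cannot consist of translates of one curve. It gives an isomonodromic family of holomorphic systems which, unlike the examples of \cite{CDHL}, does not arise by moving the branch points of a cover of a fixed curve.

\begin{rem}\label{rem:limits}
The bound $k\le4$ comes from \eqref{eq:sum}, since the $k+2$ exponents are positive multiples of $1/6$ with sum $1$. We do not know whether compact quotients of simple groups can contain subvarieties of general type with Zariski dense monodromy in arbitrarily large dimension. The method also requires complex reflections of finite order in the commensurator of $\Gamma$. It says nothing about lattices such as those of $\SL(3,\C)$ defined by division algebras of degree three.
\end{rem}

\end{document}
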